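\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{idemthm}{Idempotent Theorem}
\newtheorem*{seplem}{Separation Lemma}
\newtheorem*{linklem}{Linkage Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}

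\title[Endomorphism rings of induced simple Specht modules]
{Endomorphism rings of simple Specht modules induced from maximal Young subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of any prime characteristic $p$, and let $S^\nu$ be any simple Specht module for $K\Sigma_s$. We construct all primitive idempotents in the endomorphism ring of the module obtained by inducing $S^\nu\boxtimes K$ from $\Sigma_s\times\Sigma_k$ to $\Sigma_{s+k}$. Apart from one module $S^\nu$, which is treated separately, the indecomposable summands are described by a single rule on $p$-adic digits. The case where $p=2$ and $\nu$ has one row is due to Doty, Erdmann and Henke. As a consequence we obtain entire columns of decomposition matrices of Schur algebras, with no bound on the number of rows.
\end{abstract}
\maketitle

\section{Introduction}

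Let $K$ be a field of characteristic $p>0$. The permutation module $M^\lambda$ of the symmetric group $\Sigma_r$ is a direct sum of Young modules $Y^\mu$. To exhibit such a decomposition is to find primitive idempotents in
\[
S_K(\lambda)=\End_{K\Sigma_r}(M^\lambda)=1_\lambda S_K(n,r)1_\lambda ,
\]
where $S_K(n,r)$ is the Schur algebra \cite{Gr}. Even the multiplicities $[M^\lambda:Y^\mu]$, the $p$-Kostka numbers, have no known combinatorial description in general. They are the weight multiplicities of the simple modules for general linear groups \cite[(3.6)]{Do}.

Suppose that $\lambda$ has two parts. Then the $p$-Kostka numbers are given by the non-vanishing of a binomial coefficient modulo $p$ \cite{He}. Doty, Erdmann and Henke \cite{DEH} wrote down the primitive idempotents for $p=2$, as products over the binary digits of this coefficient, and Kochhar \cite{Ko} did the same for $p=3$. Related rank one constructions are known for all $p$: Yoshii's idempotents for the Frobenius kernels of $\mathsf{SL}_2$ \cite{Yo}, and the $p$-Jones--Wenzl idempotents \cite{BLS}.

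A two-part permutation module is induced from the trivial module of $\Sigma_s\times\Sigma_k$. In this paper we replace the trivial module of $\Sigma_s$ by an arbitrary simple Specht module $S^\nu$. With $r=s+k$, we study
\[
M(\nu,k)=\Ind_{\Sigma_s\times\Sigma_k}^{\Sigma_r}(S^\nu\boxtimes K),
\qquad A_K(\nu,k)=\End_{K\Sigma_r}(M(\nu,k)).
\]
This covers every simple module $D$ for which $\Ind(D\boxtimes K)$ is a direct summand of a permutation module. Indeed such a $D$ has trivial source, so it lifts to characteristic zero and is therefore a Specht module. The partitions $\nu$ which occur include all $p$-cores, and they have unbounded length and $p$-weight.

Our main result is a product formula for all primitive idempotents of $A_K(\nu,k)$, for every $p$, every such $\nu$ and every $k$. The ordinary character of $M(\nu,k)$ is multiplicity-free. We attach a list of integers to each constituent, and show that two constituents belong to the same indecomposable summand exactly when, for each $t$, the $t$-th $p$-adic digits of the two lists agree up to order. (For $p=2$ the module $S^{(2,2)}$ follows a different rule, which we also determine.) If $\nu$ is $p$-regular then our idempotents are primitive idempotents of the Schur algebra, and a quotient of hook lengths takes the place of the binomial coefficient. In this case we obtain the corresponding columns of the decomposition matrix. We do not treat reducible $S^\nu$, nor do we decompose an arbitrary $M^\lambda$.

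Some other special cases have been studied before. For $k=1$ and $p$ odd, Ellers and Murray \cite{EM} proved that the non-zero block components are indecomposable, for every Specht module. The argument in \S\ref{sub:sing}(c) adapts their use of a single central element. Block components of such induced modules in Rouquier blocks appear in \cite{Hm}, and tensor products with Steinberg modules are studied in \cite{Ki}. Decomposition numbers are extracted from other multiplicity-free induced modules in \cite{GW,HT}. Our operators generalise the generators $b(p^t)$ of \cite{DEH}. Instead of multiplying them, we compute their eigenvalues from the Gelfand--Tsetlin formulas.

\section{Main results}\label{sec:main}

\subsection{Simple Specht modules}\label{sub:simple}
Let $\nu$ be a partition of $s\geq1$ such that $S^\nu$ is simple. If $p=2$ then $\nu$ or its conjugate $\nu'$ is $2$-regular, or $\nu=(2,2)$, by \cite{JMa}. Moreover $S^{\nu'}\cong(S^\nu)^*\cong S^\nu$ in that case. We deal with $(2,2)$ in \S\ref{sub:22}. Everywhere else we assume that
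\begin{center}
\emph{$S^\nu$ is simple, and $\nu$ is $2$-regular if $p=2$.}
\end{center}

Put $\OO=\Z_p$ and $F=\Q_p$, and write $\val$ for the $p$-adic valuation. Let $\alpha$ be obtained from $\nu$ by reducing the multiplicity of each part modulo $p$, and put $\eta=\nu'-\alpha'$. Then $S^\nu$ is a direct summand of
\[
M(\alpha|\eta)=\Ind_{\Sigma_\alpha\times\Sigma_\eta}^{\Sigma_s}(K\boxtimes\sgn).
\]
If $\nu$ is $p$-regular, this module is $M^\nu$ and we use the orthogonal projection onto $S^\nu$. It exists because $S^\nu\cap(S^\nu)^\perp=0$. For odd $p$ and general $\nu$ the assertion is the theorem of Danz and Lim \cite[Theorem 5.1]{DL} that $S^\nu$ is the signed Young module $Y(\alpha|\eta)$, which refines \cite{Hm}.

Endomorphisms of trivial source modules lift to $\OO$. So a projection onto $S^\nu$, chosen over $\Fp$, lifts to a projection onto an $\OO$-lattice. This lattice has irreducible character, and the character is $\chi^\nu$. This is clear for $p$-regular $\nu$. For odd $p$ it holds because distinct Specht modules are not isomorphic \cite[13.17]{Ja}. By induction we obtain a lattice $M_\OO(\nu,k)$. Its endomorphism ring $A=A_\OO(\nu,k)$ satisfies $A\otimes_\OO K=A_K(\nu,k)$.

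Let $\PP$ be the set of partitions $\mu$ of $r$ obtained by adding $k$ nodes to $\nu$, no two in the same column. By Pieri's rule $M_\OO(\nu,k)$ has character $\sum_{\mu\in\PP}\chi^\mu$. So $A$ is commutative, and each $\theta\in A$ acts on the constituent $\chi^\mu$ by a scalar $\theta(\mu)\in\OO$.

\subsection{Notation}
Let $c$ be the number of non-zero parts of $\nu$, and put $n=c+1$. Let $\omega=\nu_1$, unless the multiplicity of $\nu_1$ as a part of $\nu$ is divisible by $p$, in which case let $\omega=\nu_1-1$. For $\mu\in\PP$ and $j\geq1$ set
\[
y_j=\nu_j-j+1-\omega,\qquad x_j=x_j(\mu)=\mu_j-j+1-\omega ,
\]
and put $y_0=\infty$. Then $\PP$ is described by the conditions
\[
y_j\leq x_j<y_{j-1}\quad(1\leq j\leq n),\qquad \textstyle\sum_{j\leq n}(x_j-y_j)=k .
\]
The $t$-th \emph{digit} of an integer $x$, possibly negative, is $x_{[t]}=\lfloor x/p^t\rfloor \bmod p$. We write $\mu\sim\tau$ if the multisets
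\[
\{x_1(\mu)_{[t]},\dots,x_n(\mu)_{[t]}\}\quad\text{and}\quad
\{x_1(\tau)_{[t]},\dots,x_n(\tau)_{[t]}\}
\]
are equal for every $t\geq0$. The equivalence classes are the \emph{digit classes} of $\PP$.

We call the $y_j$ \emph{beads}, and the other integers below $y_1$ \emph{gaps}. All gaps are negative. The gaps correspond to the columns of $\nu$, and the hook lengths in the column of a gap $u$ are the numbers $y_i-u$ with $y_i>u$. Define
\begin{equation}\label{eq:B}
B(\nu,\mu)=\prod_{1\leq i<j\leq n}\ \prod_{x_j<u<y_{j-1}}\frac{x_i-u}{y_i-u}.
\end{equation}
This is the product of the ratios (hook length in $\mu$)/(hook length in $\nu$), over the nodes of $\nu$ whose column contains no node of $\mu/\nu$.

\begin{lem}\label{lem:shape}
There is an index $m\leq n$ such that
\begin{equation}\label{eq:C}
\val(y_i-u)=\val(u)\quad\text{for every gap $u>y_m$ and every bead $y_i>u$},
\end{equation}
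and $y_1=0$ if $m>1$. If $\nu$ is $p$-regular we take $m=n$. Otherwise $m$ can be chosen so that $p\nmid y_m$, every gap below $y_m$ is congruent to $y_m$ modulo $p$, and no bead above $y_m$ is.
\end{lem}

\begin{proof}
Call a column \emph{constant} if all its hook lengths have the same valuation. By Carter's criterion \cite[\S24]{Ja}, \cite{JMu}, a partition has only constant columns if and only if it is $p$-regular and its Specht module is simple. For $p$-regular $\nu$ we have $y_1=0$, and \eqref{eq:C} follows.

Let $\nu$ be $p$-singular, so that $p$ is odd. By \cite[Proposition 2.1]{Fa} (see also \cite[\S4]{DL}) there are residue classes $\mathcal R,\mathcal R'$ modulo $p$ with the following properties. A gap which is congruent to a larger bead lies in $\mathcal R\cup\mathcal R'$. Every bead above a gap in $\mathcal R$ lies in $\mathcal R$. Every gap below a bead in $\mathcal R'$ lies in $\mathcal R'$. The component of the $p$-quotient on $\mathcal R$ is $p$-regular and has a simple Specht module.

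Hence the column of a gap $u$ is constant, unless $u\in\mathcal R'$ lies below a bead in $\mathcal R'$. Such a gap exists, as $\nu$ is $p$-singular. Let $y_m$ be the largest bead in $\mathcal R'$. Then $m\leq c$, and the columns of all gaps above $y_m$ are constant.

Let $u$ be the largest gap, so that $y_1-u$ is the multiplicity of $\nu_1$. If $m=1$ then $p$ divides $y_1-u$, so $y_1=1$. Let $m>1$. If $p$ divided $y_1-u$, then $u\notin\mathcal R'$, so the column of $u$ would be constant. This is impossible since it contains the hook length $1$. Thus $y_1=0$, which gives \eqref{eq:C} and $p\nmid y_m$.
\end{proof}

For $t\geq1$ define the index sets
\begin{align*}
J_t&=\{1\}\cup\{\,j\geq 2:\ y_j<u<y_{j-1}\text{ for some multiple $u$ of $p^t$}\,\},\\
J_t^\circ&=J_t\setminus\{\max J_t\}.
\end{align*}
The set $J_t^\circ$ is empty for large $t$. A gap divisible by $p$ lies above $y_m$, so \eqref{eq:C} gives
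\begin{equation}\label{eq:top}
p^t\mid y_i\quad\text{and}\quad y_{i+1}\leq y_i-p^t\qquad\text{for all }i<\max J_t .
\end{equation}
In particular these parts $\nu_i$ have multiplicity one, and so $\alpha_i=\nu_i$.

\subsection{The operators $b_i(p^t)$}
Let $V$ be the natural $\GL_n$-module, with basis $\bv_1,\dots,\bv_n$. Let $E_{ij}$ be the matrix units in $\gl_n$, and let $E_{ij}^{(a)}=E_{ij}^a/a!$. These divided powers act on
\[
T=\Ind_{\Sigma_{r-|\eta|}\times\Sigma_\eta}^{\Sigma_r}(V^{\otimes(r-|\eta|)}\boxtimes\sgn)
\]
and commute with $\Sigma_r$. If $\nu$ is $p$-regular then $T$ is just $V^{\otimes r}$. The weight space of $T$ for the weight $(\alpha_1,\dots,\alpha_c,k)$ is induced from $M(\alpha|\eta)\boxtimes K$. So the projection of \S\ref{sub:simple} induces a projection $P$ of $T$ onto $M(\nu,k)$, which is zero on the other weight spaces.

Let $i\in J_t^\circ$, and let $G_t$ be the $t$-th Frobenius kernel of $\GL_i$. By \eqref{eq:top} the simple $G_t$-module $\St$ of highest weight $(\nu_1,\dots,\nu_i)$ is a Steinberg module, up to a power of the determinant. It is projective and injective, and its isotypic component is a direct summand of any $\GL_i$-module \cite[II.10]{Jan}. Let $\sigma_{i,t}$ be the projection onto this component. It is the identity on the Weyl module $\Delta(\kappa)$ if $\kappa_l\equiv\nu_l \pmod{p^t}$ for all $l\leq i$, and it is zero on the other Weyl modules. Being a central idempotent of the Schur algebras of $\GL_i$, it lifts uniquely to $\OO$. We define
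\begin{equation}\label{eq:b}
b_i(p^t)=P\,E_{ni}^{(p^t)}\,\sigma_{i,t}\,E_{in}^{(p^t)}\,P ,
\end{equation}
both in $A$ and in $A_K(\nu,k)$. Over $K$ one can replace $\sigma_{i,t}$ here by a monomial in divided powers; see Remark~\ref{rk:mono}.

\subsection{Construction of primitive idempotents}
Fix $t\geq1$ and $i\in J_t^\circ$, and put $X_j=\lfloor x_j/p^t\rfloor$ and $Y_j=\lfloor y_j/p^t\rfloor$. For a rational function $G(U)$ consider the divided difference
\[
\partial_i(G)=\sum_{l\in J_t,\ l\leq i}\ \frac{G(Y_l)}{\prod_{j\in J_t,\ j\leq i,\ j\neq l}(Y_l-Y_j)} ,
\]
and set
\begin{equation}\label{eq:beta}
\beta_{i,t}(\mu)=-\,\partial_i\!\left(\frac{\prod_{j\in J_t}(U-X_j)}{\prod_{j\in J_t,\ j>i}(U-Y_{j-1}+1)}\right).
\end{equation}
This rational number lies in $\OO$, by Proposition~\ref{prop:eig}. Let $f_\mu$ be the idempotent of the block of $\Sigma_r$ containing $\chi^\mu$, and let $q\geq|\PP|$ be a power of $p$. For $\mu\in\PP$ define an element of $A_K(\nu,k)$ by
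\begin{equation}\label{eq:e}
e_\mu=f_\mu\prod_{t\geq1}\ \prod_{i\in J_t^\circ}
\Bigl(1-\bigl(b_i(p^t)-\beta_{i,t}(\mu)\bigr)^{p-1}\Bigr)^{q}.
\end{equation}

\begin{idemthm}
The element $e_\mu$ depends only on the digit class of $\mu$. As $\mu$ runs over representatives of the digit classes, the $e_\mu$ form a complete set of primitive orthogonal idempotents of $A_K(\nu,k)$. The summand of $M_\OO(\nu,k)$ which lifts $e_\mu M(\nu,k)$ has character $\sum_{\tau\sim\mu}\chi^\tau$.

If $\nu$ is $p$-regular, then the $\mu\in\PP$ with $B(\nu,\mu)\not\equiv0\pmod p$ form a set of representatives.
\end{idemthm}

\begin{rk}
Let $\nu=(s)$ and $k\leq s$, and put $g=\mu_1-s$. Then $A_K(\nu,k)=S_K(\lambda)$ for $\lambda=(s,k)$, and $b_1(p^t)$ is the element $b(p^t)$ of \cite{DEH}. Further,
\[
B(\nu,\mu)=\binom{\mu_1-\mu_2}{g},\qquad
\beta_{1,t}(\mu)\equiv g_{[t]}\bigl((s-\mu_2)_{[t]}+1\bigr).
\]
If $p=2$ and $B(\nu,\mu)$ is odd, then $\beta_{1,t}(\mu)\equiv g_{[t]}$. The brackets in \eqref{eq:e} then become the elements $b(2^t)$ and $1-b(2^t)$ used in \cite{DEH}, where no exponent $q$ is needed. Since the algebra is commutative, we recover the idempotents of that paper.
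\end{rk}

The theorem is proved in Section~\ref{sec:proofs}. It rests on the following two statements about $\mu,\tau\in\PP$.

\begin{seplem}
If $f_\mu=f_\tau$ and $\beta_{i,t}(\mu)\equiv\beta_{i,t}(\tau)\pmod p$ for all $t\geq1$ and $i\in J_t^\circ$, then $\mu\sim\tau$.
\end{seplem}

\begin{linklem}
If $\mu\sim\tau$, then $\theta(\mu)\equiv\theta(\tau)\pmod p$ for all $\theta\in A$.
\end{linklem}

\subsection{The remaining simple Specht module}\label{sub:22}

\begin{prop}
Let $p=2$ and $\nu=(2,2)$. The primitive idempotents of $A_K(\nu,k)$ are the non-zero images of the block idempotents of $K\Sigma_r$.
\end{prop}

\begin{proof}
Put $D=S^{(2,2)}$. By Mackey's formula $A_K(\nu,k)$ is the direct sum, over $j\leq\min(4,k)$, of the spaces $\Hom_{\Sigma_{4-j}}(D_{\Sigma_j},D^{\Sigma_j})$ of maps from coinvariants to invariants. The module $D$ is simple and non-trivial for $\Sigma_3$, and free of rank one for $\Sigma_2$. So these spaces have dimension one for $j\leq2$, and vanish for $j\geq3$.

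The class sum of the products of $j$ disjoint transpositions has no Mackey component of index greater than $j$. Its component of index $j$ is given by the sum of the elements of $\Sigma_j$, which is non-zero on $D$ for $j\leq2$. Hence $A_K(\nu,k)$ is a quotient of the centre of $K\Sigma_r$.
\end{proof}

\section{Eigenvalues of the operators $b_i(p^t)$}

Let $V(\mu)$ be the simple $\gl_n$-module of highest weight $\mu$ over $F$. Let $\langle\ ,\ \rangle$ be its contravariant form, and put $\|w\|^2=\langle w,w\rangle$. We write $\eps_l$ for the standard weights.

We recall the facts we need from \cite[Theorem 2.3 and Proposition 2.4]{Mo}. The module $V(\mu)$ has an orthogonal basis $\xi_\Lambda$ indexed by Gelfand--Tsetlin patterns. Row $\rho$ of $\Lambda$ is the highest weight of the $\gl_\rho$-isotypic component containing $\xi_\Lambda$. The operator $E_{\rho,\rho+1}$ raises one entry of row $\rho$ by one. Write $\ell_{\rho j}=\Lambda_{\rho j}-j+1-\omega$. The component of $E_{\rho,\rho+1}\xi_\Lambda$ in which $z=\ell_{\rho l}$ is raised has squared length $\|\xi_\Lambda\|^2$ times
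\begin{equation}\label{eq:GT}
-\frac{\prod_{j\leq\rho+1}(z-\ell_{\rho+1,j})\ \prod_{j\leq\rho-1}(z+1-\ell_{\rho-1,j})}
{\prod_{j\leq\rho,\ j\neq l}(z-\ell_{\rho j})(z+1-\ell_{\rho j})}.
\end{equation}

Let $v\in V(\mu)$ be a $\gl_c$-highest vector of weight $\nu$. It is unique up to a scalar, and row $\rho$ of its pattern is $(\nu_1,\dots,\nu_\rho)$ for $\rho\leq c$. The next lemma holds for any $\nu$ interlacing $\mu$.

\begin{lem}\label{lem:norm}
Let $l\leq i\leq c$ and $a\geq1$, with $y_l+a\leq y_{l-1}$. Let $w$ be the component of $E_{in}^{(a)}v$ in the $\gl_i$-isotypic subspace of highest weight $(\nu_1,\dots,\nu_i)+a\eps_l$. Then $\|w\|^2/\|v\|^2$ equals
\[
N_{i,l}=\frac{(-1)^a}{a!}\prod_{z=y_l}^{y_l+a-1}
\frac{\prod_{j\leq n}(z-x_j)}{\prod_{j\leq i,\ j\neq l}(z-y_j)\ \prod_{i<j\leq n}(z-y_{j-1}+1)} .
\]
\end{lem}

\begin{proof}
Since $v$ is $\gl_c$-highest, we have $E_{in}^{(a)}v=E_{i,i+1}^{(a)}\cdots E_{c,c+1}^{(a)}v$. So the rows $c,c-1,\dots,i$ are raised in turn, each by a total of $a$. If in row $i$ only entry $l$ is raised, then interlacing forces the same in all these rows. Thus at most one sequence of patterns contributes to $w$. If $x_l<y_l+a$ there is none, and $N_{i,l}=0$.

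Otherwise we apply \eqref{eq:GT} for $z=y_l,\dots,y_l+a-1$. In row $c$, and in a row $\rho$ with $i\leq\rho<c$, it becomes respectively
\[
-\frac{(z-y_l+1)\prod_{j\leq n}(z-x_j)}{(z-y_c+1)\prod_{j\leq c,\ j\neq l}(z-y_j)},
\qquad
\frac{(y_l+a-z)(z-y_l+1)(z-y_{\rho+1})}{z-y_\rho+1}.
\]
Each of the factors $z-y_l+1$ and $y_l+a-z$ has product $a!$ over $z$. Each divided power contributes $1/a!^2$. Multiplying everything together gives $N_{i,l}$.
\end{proof}

\begin{cor}\label{cor:B}
Put $g_i=\mu_i-\nu_i$ and $E^{(g)}=E_{cn}^{(g_c)}\cdots E_{1n}^{(g_1)}$. Then $\|E^{(g)}v\|^2=B(\nu,\mu)\|v\|^2$.
\end{cor}

\begin{proof}
By induction, after $i-1$ steps we have a $\gl_c$-highest vector of weight $(\mu_1,\dots,\mu_{i-1},\nu_i,\dots,\nu_c)$. Its first $i-1$ entries cannot be raised, so at step $i$ only the component $l=i$ occurs. By Lemma~\ref{lem:norm} the squared length is multiplied by
\[
\prod_{j>i}\ \prod_{z=y_i}^{x_i-1}\frac{z-x_j}{z-y_{j-1}+1}
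=\prod_{j>i}\ \prod_{z=y_i}^{x_i-1}\ \prod_{x_j<u<y_{j-1}}\frac{z+1-u}{z-u}.
\]
The product over $z$ telescopes to $(x_i-u)/(y_i-u)$.
\end{proof}

\begin{prop}\label{prop:eig}
For $i\in J_t^\circ$ the number $\beta_{i,t}(\mu)$ lies in $\OO$. It is congruent modulo $p$ to the eigenvalue of $b_i(p^t)$ on $\chi^\mu$.
\end{prop}

\begin{proof}
Put $a=p^t$.

(a) We first show that, over $F$, the eigenvalue may be computed in $V^{\otimes r}$. The operator between the two factors $P$ in \eqref{eq:b} involves only the indices $1,\dots,i,n$. Write $M(\alpha|\eta)=\Ind(M^{(\nu_1,\dots,\nu_i)}\boxtimes R)$, which is possible since $\alpha_l=\nu_l$ for $l\leq i$. The operator is defined for any module $R$, and is natural in $R$.

Suppose $\chi^\nu$ occurs in $\Ind(M^{(\nu_1,\dots,\nu_i)}\boxtimes S^\kappa)$. Then $\nu/\kappa$ has at most $i$ nodes in each column. Counting nodes gives $\kappa=\bar\nu:=(\nu_{i+1},\nu_{i+2},\dots)$, and the multiplicity is then one. So for any $R$ the $\chi^\nu$-isotypic part is $S^\nu\otimes\Hom(S^{\bar\nu},R)$. The compression of our operator to the module induced from this part is $\theta\otimes1$, with $\theta$ independent of $R$. The projection $P$ only selects a line in the second factor. So we may take $R=M^{\bar\nu}$.

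By Schur--Weyl duality $P$ then acts on $V(\mu)$ as the orthogonal projection onto $Fv$. The eigenvalue is therefore $\|\sigma_{i,t}E_{in}^{(a)}v\|^2/\|v\|^2$. The $\gl_i$-types in $E_{in}^{(a)}v$ arise by adding $a$ nodes to $(\nu_1,\dots,\nu_i)$, and $\sigma_{i,t}$ keeps those in which all the nodes go into one row. By \eqref{eq:top} and Lemma~\ref{lem:norm} the eigenvalue is $\sum_{l\leq i}N_{i,l}$. If $l\notin J_t$ then $x_l<y_l+a$, so $N_{i,l}=0$.

(b) For any integer $x$ we have
\[
\frac1{a!}\prod_{d=0}^{a-1}(aU+d-x)=(U-\lfloor x/a\rfloor)\,\gamma_x(U),
\qquad \gamma_x\in1+p\OO[U].
\]
Indeed one factor on the left is $a(U-\lfloor x/a\rfloor)$. The others have the form $h+a(U+\text{integer})$ with $h=1,\dots,a-1$, and $a/h\in p\OO$.

For $l\leq i$ we have $y_l=aY_l$ and $\gamma_{y_l}(Y_l)=1$. If $j\notin J_t$ then $X_j=Y_j=\lfloor(y_{j-1}-1)/a\rfloor$, so the linear factors of index $j$ in $N_{i,l}$ cancel. If $j\in J_t$ and $j>i$, then $\lfloor(y_{j-1}-1)/a\rfloor=Y_{j-1}-1$. Let $G$ be the rational function in \eqref{eq:beta}. We conclude that the eigenvalue is
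\[
(-1)^a\,\partial_i(\gamma G),\qquad\text{where}\quad
\gamma=\frac{\prod_{j\leq n}\gamma_{x_j}}{\prod_{j\leq i}\gamma_{y_j}\prod_{i<j\leq n}\gamma_{y_{j-1}-1}} .
\]

(c) Let $j\in J_t$ with $j>i$. Then $u=y_{j-1}-a$ is a gap. By \eqref{eq:C}, $\val(y_l-u)=\val(y_{j-1}-u)=t$ for $l\leq i$. Thus
\begin{equation}\label{eq:unit}
Y_l-Y_{j-1}+1\in\OO^\times\qquad(l\leq i<j,\ j\in J_t).
\end{equation}
Let $\Pi_i=\prod_{l\in J_t,\,l\leq i}(U-Y_l)$. By \eqref{eq:unit} the denominator of $G$ is invertible in $\OO[U]/(\Pi_i)$. Also $\gamma$ is defined in this ring, and is congruent to $1$ modulo $p$. By Lagrange interpolation, $\partial_i$ is the coefficient of $U^{\deg\Pi_i-1}$ in the remainder modulo $\Pi_i$. So it is an $\OO$-valued linear form on this ring. Since $(-1)^a\equiv-1\pmod p$, both claims follow.
\end{proof}

\begin{rk}\label{rk:mono}
Over $K$ one may replace $\sigma=\sigma_{i,t}$ in \eqref{eq:b} by $\zeta^{p-1}$, where $a=p^t$ and
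\[
\zeta=\prod_{j<l\leq i}E_{jl}^{(a-1)}\ \prod_{j<l\leq i}E_{lj}^{(a-1)} .
\]
To see this, let $w\in PT$ and $w'=E_{in}^{(a)}w$, and write $\Delta=\Delta(\nu_1,\dots,\nu_i)$ with highest vector $v^+$. The vector $w$ is $\GL_i$-highest. So $w'$ is the image of $v^+\otimes\bv_i^{(a)}$ under a homomorphism from $\Delta\otimes D^aK^i$, where $D^a$ is the divided power.

The natural map from $D^aK^i$ onto the Frobenius twist $(K^i)^{[t]}$ sends $\sigma(\Delta\otimes D^aK^i)$ onto $\Delta\otimes(K^i)^{[t]}$. These two modules have the same character, so this is an isomorphism. Hence $\sigma w'$ is a highest vector in a sum of copies of $\St$, and $\zeta$ multiplies it by an element of $\Fp^\times$. The lowering half of $\zeta$ sends $(1-\sigma)w'$ to a $G_t$-lowest vector with the lowest weight of $\St$. Such a vector generates $\St$ or is zero, so here it is zero. Thus $\zeta^{p-1}w'=\sigma w'$.
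\end{rk}

\section{Analysis of the digit classes and of $B(\nu,\mu)$}

Let $\mu\in\PP$, let $i<j\leq n$, and let $a>1$ be a power of $p$. Put $d=(x_i\bmod a)-(x_j\bmod a)$. Suppose that
\[
d>0,\qquad x_i-d\geq y_i,\qquad x_j+d<y_{j-1}.
\]
Then replacing $x_i,x_j$ by $x_i-d,x_j+d$ gives another element of $\PP$. We call this a \emph{move} of type $(i,j,a)$. It exchanges the lowest digits of $x_i$ and $x_j$, so it preserves the digit class. It also lowers $\mu$ in the dominance order. We call $\mu$ \emph{terminal} if it admits no move. The index $m$ is as in Lemma~\ref{lem:shape}.

\begin{lem}\label{lem:exch}
Let $\mu,\tau\in\PP$ have coordinates $x,x'$. Suppose that $2\leq j\leq m$ and $x_j<x'_j$, and let $t$ be maximal with $(x_j)_{[t]}\neq(x'_j)_{[t]}$. If $(x_i)_{[t]}=(x'_j)_{[t]}$ for some $i<j$, then $\mu$ admits a move of type $(i,j,p^{t+1})$.
\end{lem}

\begin{proof}
Both $x_j$ and $x'_j$ are negative, so $t$ exists and $(x_j)_{[t]}<(x'_j)_{[t]}$. With $a=p^{t+1}$ we get $d>0$. The number $u=p^t\lfloor x'_j/p^t\rfloor$ satisfies $x_j<u\leq x'_j$, so it is a gap. By \eqref{eq:C}, $p^t$ divides $y_{j-1}-u$. Hence $x_j+d<u+p^t\leq y_{j-1}$.

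Suppose that $x_i-d<y_i$. Since $x_i-d\equiv x_j\pmod a$, there is a gap $u'$ with $x_j<u'\leq x_j+d$ and $u'\equiv y_i\pmod a$. By \eqref{eq:C} it is divisible by $a$. This contradicts $\lfloor x_j/a\rfloor=\lfloor(x_j+d)/a\rfloor$.
\end{proof}

\begin{prop}\label{prop:term}
Each digit class has exactly one terminal element. It is the least element of the class, and it is reached from every element of the class by moves.
\end{prop}

\begin{proof}
Only uniqueness needs proof. Let $\mu\sim\tau$ be distinct, with coordinates $x,x'$. Let $j$ be maximal with $x_j\neq x'_j$, say $x_j<x'_j$. Then $j\geq2$, since the coordinates have the same sum. We show that $\mu$ admits a move. For every $t$ the multisets of $t$-th digits in rows $1,\dots,j$ agree. So if $j\leq m$ we may apply Lemma~\ref{lem:exch}.

Let $j>m$, so that $\nu$ is $p$-singular. All congruences are now modulo $p$. Gaps below $y_m$ are congruent to $y_m$, so $x'_j=x_j+1\equiv y_m\not\equiv0$. If some $i<j$ has $x_i\equiv y_m$ and $x_i>y_i$, there is a move of type $(i,j,p)$. Assume that there is no such $i$.

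Then every $i<j$ with $x_i\equiv y_m$ has $x_i=y_i$, and hence $i\geq m$. If such an $i$ exceeds $m$, then $y_i+1$ is a bead, so $x'_i=x_i$. Now count the coordinates congruent to $y_m$ in rows $1,\dots,j$. As $\tau$ has one in row $j$, we must have $x_m=y_m$. Moreover $\tau$ has none in rows $i<j$ other than those just found. It follows that $x'_m>x_m$, and that $x_i=y_i=x'_i$ for $m<i<j$. Comparing sums gives $m\geq2$.

Let $t$ be maximal with $(x_m)_{[t]}\neq(x'_m)_{[t]}$. Beyond row $m$, the digits of $\mu$ and $\tau$ differ only in digit $0$ of row $j$. If $t=0$ then
\[
(x'_m)_{[0]}>(x_m)_{[0]}=(x'_j)_{[0]}>(x_j)_{[0]} .
\]
So, whatever $t$ is, the value $(x'_m)_{[t]}$ occurs equally often as a $t$-th digit in rows $1,\dots,m$ of $\mu$ and of $\tau$. Now Lemma~\ref{lem:exch} applies to row $m$.
\end{proof}

\begin{lem}\label{lem:val}
Let $\nu$ be $p$-regular. Then $B(\nu,\mu)\in\OO$, and if $B(\nu,\mu)$ is a unit then $\mu$ is terminal.
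\end{lem}

\begin{proof}
By \eqref{eq:B}, $\val B(\nu,\mu)$ is the sum, over $i<j$ and $a=p,p^2,\dots$, of
\[
\delta(i,j,a)=\#\{u\in I: a\mid x_i-u\}-\#\{u\in I: a\mid y_i-u\},
\]
where $I=\{u:x_j<u<y_{j-1}\}$. It suffices to show that $\delta(i,j,a)\geq0$, with strict inequality if there is a move of type $(i,j,a)$.

If the second set is empty this is clear, since for a move the first set contains $x_j+d$. Otherwise \eqref{eq:C} shows that $a$ divides $y_i$ and $y_{j-1}$. Then $I$ consists of one integer for each residue greater than $x_j\bmod a$, followed by complete residue systems. So $\delta(i,j,a)$ is $1$ if $(x_i\bmod a)>(x_j\bmod a)$, and is $0$ otherwise.
\end{proof}

\section{The proofs of the two lemmas and the Idempotent Theorem}\label{sec:proofs}

Write $\mu\approx\tau$ if $\theta(\mu)\equiv\theta(\tau)\pmod p$ for all $\theta\in A$. The ring $A$ is an order in $F^\PP$, and its maximal ideals are the kernels of the maps $\theta\mapsto\theta(\mu)\bmod p$. As $\OO$ is complete, $A$ is a product of local rings with residue field $\Fp$. Its primitive idempotents are the characteristic functions of the $\approx$-classes.

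\subsection{Proof of the Separation Lemma}
Let $\mu,\tau$ have coordinates $x,x'$. They have the same $p$-core, so the multisets of $0$-th digits agree. Let $t\geq1$, and suppose the multisets agree for all digits below $t$. Since $\sum x_j=\sum x'_j$, we get $\sum X_j=\sum X'_j$. Also $X_j=X'_j$ for $j\notin J_t$. So the polynomial
\[
Q=\prod_{j\in J_t}(U-X_j)-\prod_{j\in J_t}(U-X'_j)\ \in\ \Fp[U]
\]
has degree at most $|J_t|-2$.

We show by induction on $i\in J_t^\circ$ that $Q$ is divisible by the polynomial $\Pi_i$ from the proof of Proposition~\ref{prop:eig}. We may write $Q=Q_1\,\Pi_i/(U-Y_i)$ with $Q_1\in\Fp[U]$. The form $\partial_i$ reduces to a linear form on $\Fp[U]/(\Pi_i)$, and it sends $H\,\Pi_i/(U-Y_i)$ to $H(Y_i)$ for any $H$. Using \eqref{eq:unit}, the hypothesis therefore reads
\[
0=\beta_{i,t}(\tau)-\beta_{i,t}(\mu)=\frac{Q_1(Y_i)}{\prod_{j\in J_t,\ j>i}(Y_i-Y_{j-1}+1)}\quad\text{in }\Fp .
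\]
So $\Pi_i$ divides $Q$. Thus $Q$ is divisible by a polynomial of degree $|J_t|-1$, whence $Q=0$. This says that the multisets of $t$-th digits agree. \qed

\medskip
Block idempotents act as elements of $A$. So this lemma and Proposition~\ref{prop:eig} show that
\begin{equation}\label{eq:refine}
\mu\approx\tau\quad\text{implies}\quad\mu\sim\tau .
\end{equation}

\subsection{Proof of the Linkage Lemma for $p$-regular $\nu$}\label{sub:reg}
Here $P$ is an idempotent of $S_\OO(n,r)$, and $A=PS_\OO(n,r)P$. Let $e$ be a primitive idempotent of $A$. It is also primitive in the Schur algebra, so there is a unique simple module $L(\mu)$ with $eL(\mu)\neq0$. Then $e$ is non-zero on the Weyl lattice $\Delta(\mu)\subset V(\mu)$. Hence $\mu\in\PP$ and $e(\mu)=1$. We claim that $B(\nu,\mu)$ is a unit.

Let $v_\mu^+$ be the highest vector generating $\Delta(\mu)$, with $\|v_\mu^+\|^2=1$. Scale $v$ so that $P\Delta(\mu)=\OO v$. As $PL(\mu)\neq0$, the vector $v$ is not in the radical of the form modulo $p$. That is, $\langle v,\Delta(\mu)\rangle=\OO$. Since $P$ is an orthogonal projection, it follows that $\|v\|^2$ is a unit.

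The lattice $\Delta(\mu)$ is spanned by vectors $w\,E_{n1}^{(a_1)}\cdots E_{nc}^{(a_c)}v_\mu^+$, where $w$ is a monomial in divided powers of lowering operators of $\gl_c$. Such a vector is orthogonal to $v$ unless $w=1$ and $a_i=\mu_i-\nu_i$ for all $i$. Thus $E^{(g)}v$ is a unit multiple of $v_\mu^+$. The claim follows from Corollary~\ref{cor:B}.

By Lemma~\ref{lem:val}, every $\approx$-class therefore contains a terminal element. By \eqref{eq:refine} each digit class is a union of $\approx$-classes, and by Proposition~\ref{prop:term} it has only one terminal element. So the two relations coincide. \qed

\subsection{Proof of the Linkage Lemma for $p$-singular $\nu$}\label{sub:sing}
Let $\tau$ be obtained from $\mu$ by a move of type $(i,j,a)$. By Proposition~\ref{prop:term} it suffices to show that $\mu\approx\tau$. Fix $\theta\in A$.

\smallskip
(a) We first pass to a general linear group. Now let $V=\OO^{r+1}$ and $W=\Delta(\nu)\otimes D^kV$. All lattices affording $\chi^\nu$ are isomorphic, since $S^\nu$ is simple. So the $(1^r)$-weight space of $W$ is isomorphic to $M_\OO(\nu,k)$, and $\theta$ defines an endomorphism of $W_F=\bigoplus_{\kappa\in\PP}V(\kappa)$.

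We claim that $\theta$ preserves $W$. If not, take $d\geq1$ minimal such that $p^d\theta$ does. The image of $p^d\theta$ in $W/pW$ is a non-zero submodule whose $(1^r)$-weight space is zero. But $W/pW$ embeds in the tensor space $(V/pV)^{\otimes r}$. Tensor space is self-dual and is generated by its $(1^r)$-weight space, so it has no such submodule.

\smallskip
(b) Suppose that $j\leq m$. Let $\mathfrak u$ be the span of the $E_{ll'}$ with $l>l'$ and $l>m$. Then $W_F/\mathfrak uW_F$ is the sum of the simple modules for $L=\GL_m\times\GL_1^{\,r+1-m}$ with highest weights $\kappa\in\PP$, and $\theta$ acts on them by the scalars $\theta(\kappa)$. In the image of $W$ in this quotient, let $W'$ be the part whose weights agree with $\mu$ beyond position $m$. It is preserved by $\theta$.

Under the divided powers of the above $E_{ll'}$, the lattice $W$ is generated by $\Delta_L(\nu)\otimes D^kV$. So $W'$ is a quotient of $\Delta(\nu_1,\dots,\nu_m)\otimes D^{k'}\OO^m$, where $k'=\sum_{l\leq m}(\mu_l-\nu_l)$. The two lattices have the same rank by Pieri's rule, so they are isomorphic. Up to a power of the determinant we thus have
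\[
W'\cong\Delta(\hat\nu)\otimes D^{k'}\OO^m,\qquad
\hat\nu=(\nu_1-\nu_m,\dots,\nu_{m-1}-\nu_m).
\]

The partition $\hat\nu$ is not empty, since the move exists. By \eqref{eq:C} and Carter's criterion it is $p$-regular with simple Specht module. Its first $m$ beads are $y_1,\dots,y_m$. Let $\hat P$ be the projection attached to $(\hat\nu,k')$. The orthogonal projection onto $S^{\hat\nu}$ cuts out the summand $\Delta(\hat\nu)$ of $\bigotimes_lD^{\hat\nu_l}\OO^m$, so $W'\cong S_\OO(m,|\hat\nu|+k')\hat P$. Hence the endomorphism ring of $W'$ is $A_\OO(\hat\nu,k')$. The first $m$ rows of $\mu$ and $\tau$ give elements of one digit class for $\hat\nu$. So $\theta(\mu)\equiv\theta(\tau)$ by \S\ref{sub:reg}.

\smallskip
(c) Suppose that $j>m$. Then the move transfers one node, and $x_i\equiv x_j+1\equiv y_m\pmod p$. Put $\kappa=\mu-\eps_i=\tau-\eps_j$, $g=\kappa-\nu$ and $\xi_l=\kappa_l-l+2-\omega$. Take the quotient of $W_F\otimes V^*$ by the images of all lowering operators, and let $Z$ be the image there of the $\kappa$-weight space of $W\otimes V^*$. Under divided powers of lowering operators $W\otimes V^*$ is generated by $v_\nu^+\otimes D^kV\otimes V^*$. So $Z$ is spanned by the classes
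\[
z_l=[\,v_\nu^+\otimes\bv^{(g+\eps_l)}\otimes\bv_l^*\,]\qquad(1\leq l\leq r+1),
\]
where $\bv^{(g)}=\prod_h\bv_h^{(g_h)}$.

The lattice $Z$ is preserved by the commuting operators $\theta$ and $\Omega=-\sum_{h,l}E_{hl}\otimes E_{lh}-r-\omega$. For $h>l$ we have $[E_{hl}w\otimes\bv_h^*]=[w\otimes\bv_l^*]$. Hence, for $w$ of weight $\kappa+\eps_l$,
\[
\Omega[w\otimes\bv_l^*]=\xi_l[w\otimes\bv_l^*]+\sum_{h<l}[E_{hl}w\otimes\bv_h^*].
\]
Taking for $w$ the highest vectors of $W_F$, we see that $Z\otimes F$ is a sum of lines, one for each $l$ with $\kappa+\eps_l\in\PP$. On such a line $\Omega$ acts by $\xi_l$, and $\theta$ acts by $\theta(\kappa+\eps_l)$. No eigenvalue of $\Omega$ is a bead, since these $\xi_l$ satisfy $y_l<\xi_l<y_{l-1}$.

As $g_h+1=\xi_h-y_h$, the same formula gives $(\Omega-\xi_l)z_l=\sum_{h<l}(\xi_h-y_h)z_h$. Therefore
\begin{equation}\label{eq:zig}
(\Omega-\xi_l)z_l=(\Omega-y_{l-1})z_{l-1}\qquad(l\geq2).
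\end{equation}
Let $Z'$ be the summand of $Z$ belonging to the maximal ideal $(p,\Omega-y_m)$ of $\OO[\Omega]$, and let $z'_l$ be the component of $z_l$ in $Z'$.

If $y_{l-1}\not\equiv y_m\pmod p$, then \eqref{eq:zig} gives $z'_{l-1}\in\OO[\Omega]z'_l$. If $y_{l-1}\equiv y_m\pmod p$, then Lemma~\ref{lem:shape} shows that $y_{l-1}\leq y_m$ and that $y_{l-1}-1$ is a bead. So $\xi_l=y_{l-1}$. This is not an eigenvalue of $\Omega$, and \eqref{eq:zig} gives $z_{l-1}=z_l$.

Thus $Z'$ is a cyclic $\OO[\Omega]$-module. So $\theta$ acts on it as $\phi(\Omega)$ for some $\phi\in\OO[U]$. Since $\xi_i\equiv\xi_j\equiv y_m$, we obtain $\theta(\mu)=\phi(\xi_i)\equiv\phi(\xi_j)=\theta(\tau)$. \qed

\subsection{Proof of the Idempotent Theorem}
By \eqref{eq:refine} and the Linkage Lemma, the primitive idempotents of $A$ are the characteristic functions $1_C$ of the digit classes $C$. They remain primitive over $K$, since the local factors of $A$ have residue field $\Fp$. The lattice $1_CM_\OO(\nu,k)$ has character $\sum_{\tau\in C}\chi^\tau$.

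Let $\mu\in C$, and consider the element
\[
\theta=f_\mu\prod_{t\geq1}\prod_{i\in J_t^\circ}\Bigl(1-\bigl(b_i(p^t)-\beta_{i,t}(\mu)\bigr)^{p-1}\Bigr)
\]
of $A$. By Proposition~\ref{prop:eig} and the Linkage Lemma, $\theta(\tau)\equiv1$ for $\tau\in C$. By the same proposition and the Separation Lemma, $\theta(\tau)\equiv0$ for $\tau\notin C$. So $\theta-1_C$ is nilpotent in $A/pA$, a commutative algebra of dimension $|\PP|\leq q$. In this algebra $\theta^q-1_C=(\theta-1_C)^q=0$. Hence $e_\mu$ is the reduction of $1_C$.

Finally let $\nu$ be $p$-regular. By \S\ref{sub:reg} each class contains some $\mu$ for which $B(\nu,\mu)$ is a unit. By Lemma~\ref{lem:val} and Proposition~\ref{prop:term} it contains only one. \qed

\section{The correspondence between idempotents and Young modules}

If $\nu$ is $p$-regular then $M(\nu,k)$ is a direct summand of $M^\lambda$ for $\lambda=(\nu_1,\dots,\nu_c,k)$. The $e_\mu$ are then primitive idempotents of $S_K(\lambda)$, and we can identify their images.

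\begin{thm}\label{thm:young}
Let $\nu$ be $p$-regular with $S^\nu$ simple. Then
\[
M(\nu,k)\cong\bigoplus_{\mu\in\PP,\ B(\nu,\mu)\not\equiv0}Y^\mu ,
\]
and $e_\mu$ is the projection onto $Y^\mu$. Each such $\mu$ is the least element of its digit class. For any $N\geq n$ and any partition $\tau$ of $r$ with at most $N$ parts, the decomposition numbers of $S_K(N,r)$ satisfy
\[
[\Delta(\tau):L(\mu)]=
\begin{cases}
1&\text{if $\tau\in\PP$ and $\tau\sim\mu$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
Let $B(\nu,\mu)$ be a unit. Then $\mu$ is terminal, so it is least in its class. In \S\ref{sub:reg} we saw that the simple module not killed by $e_\mu$ is labelled by a terminal element of this class. So it is $L(\mu)$. A primitive idempotent of the Schur algebra which does not kill $L(\mu)$ projects tensor space onto a copy of $Y^\mu$ \cite[(3.6)]{Do}.

Regard $e_\mu$ as an idempotent of $S_K(N,r)$. Then $[\Delta(\tau):L(\mu)]=\dim e_\mu\Delta(\tau)$. By Schur--Weyl duality this is the multiplicity of $\chi^\tau$ in the lift of $e_\mu M(\nu,k)$, which is given by the Idempotent Theorem.
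\end{proof}

If $\nu$ is a $p$-core then no gap is divisible by $p$, so $e_\mu=f_\mu$. In this case every non-zero block component of $M(\nu,k)$ is a Young module, for all $k$. In general the digit classes are finer than blocks.

\begin{ex}
Let $p=2$, $\nu=(6,3)$ and $k=4$. Then $(y_1,y_2,y_3)=(0,-4,-8)$. The thirteen elements of $\PP$ are the partitions $\nu+g$ with $g_1+g_2+g_3=4$ and $g_2,g_3\leq3$. There are three digit classes: $g=(4,0,0)$ alone, the three rearrangements of $(2,2,0)$, and the nine vectors with two odd entries. Hence
\[
M((6,3),4)\cong Y^{(10,3)}\oplus Y^{(6,5,2)}\oplus Y^{(6,4,3)},
\]
where the summands have $1$, $3$ and $9$ ordinary constituents. The first two lie in the same block of $K\Sigma_{13}$.
\end{ex}

\end{document}
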